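\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\newpoint}{\par\medskip\noindent\refstepcounter{equation}\theequation.\ }
\newcommand{\bpoint}[1]{\newpoint{\bf #1.}\ }
\newcommand{\epoint}[1]{\newpoint{\em #1.}\ }
\newcommand{\tpoint}[1]{\newpoint{\bf #1. ---}\ }

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mhat}{\widehat{\mathcal{M}_{\mathbf{L}}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}

\title[Singular hypersurfaces and symmetric powers]
{Singular hypersurfaces and symmetric powers in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

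\begin{document}

\begin{abstract}
Vakil and Wood showed that, in increasingly positive linear systems on a
smooth projective variety, the divisors with exactly $s$ singular points
have a limiting density in the Grothendieck ring of varieties, and that it
is a ratio of motivic zeta values. We give a short proof, for every $s$ and
over every field. One telescoping identity is applied twice: to the singular
points of a section, and to the support of a zero-cycle. Both applications
produce the same power series, and the theorem follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a new proof of the main theorem of Vakil and Wood on discriminants
of linear systems \cite[Thm.~1.13]{VW}, stated below as
Theorem~\ref{t:main}. The argument has three parts.

\smallskip
\noindent{\bf I.} {\em (Lemma~\ref{l:sieve}, the sieve, \S\ref{s:chains})}
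In any family of finite subsets of a variety $X$, the members with exactly
$s$ elements are counted by an alternating sum over the chains of subsets
that they contain. The chains in $X$ itself have a signed generating series
$\Phi(t)$.

\smallskip
\noindent{\bf II.} {\em (Proposition~\ref{p:cycles}, zero-cycles,
\S\ref{s:points})} We sieve the supports of effective zero-cycles. Passing
through $k$ given points uses up $k$ units of degree, and this shows that
$\Phi(t)$ is a ratio of zeta functions.

\smallskip
\noindent{\bf III.} {\em (Theorem~\ref{t:main}, hypersurfaces,
\S\ref{s:hyper})} We sieve the singular loci of sections. Being singular at
$k$ given points imposes $k(d+1)$ linear conditions, where $d=\dim X$, and
this shows that the limiting density is $\Phi(\LL^{-(d+1)})$.

\smallskip
Parts {\bf I} and {\bf III} are streamlined forms of arguments in
\cite{VW}. The saving comes from {\bf II}: earlier proofs spend most of their
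effort recognizing the limit, and we find that the sieve does this as well.
We compare the proofs in \S\ref{s:earlier}, after fixing notation and
stating the theorem.

\bpoint{Notation and background: the Grothendieck ring}\label{s:ring}
Fix a field $\K$. Varieties are reduced, separated and of finite type over
$\K$. By a {\em point} we always mean a $\overline{\K}$-point, and we
describe constructible sets by their points.

Let $K_0(\Var_\K)$ be the ring generated by classes $[Y]$ of varieties, with
$[Y]=[Z]+[Y\setminus Z]$ for $Z\subset Y$ closed, and $[Y][Y']=[Y\times Y']$.
We work in the ring $\cM$ prescribed by Vakil and Wood in their erratum
\cite{VWerr}: the quotient of $K_0(\Var_\K)$ by the relations $[Y]=[Y']$ for
radicial surjective morphisms $Y\to Y'$. In characteristic $0$ such a
morphism is an isomorphism over each piece of some stratification of $Y'$,
so $\cM=K_0(\Var_\K)$. (For positive characteristic, see also
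Remark~\ref{r:char2}.)

Constructible sets have classes in $\cM$, and we will repeatedly use the
following rule.
\begin{equation}\label{e:bij}
\text{\em If a morphism maps $A$ bijectively onto $B$, then $[A]=[B]$.}
\end{equation}
Here $A$ and $B$ are constructible. Cutting them into locally closed pieces
reduces the rule to the fact that a morphism of varieties that is bijective
on points is radicial and surjective.

\epoint{The completion}
Put $\LL=[\mathbb{A}^1]$ and $\cM_\LL=\cM[\LL^{-1}]$. An element of
$\cM_\LL$ has {\em dimension $\le n$} if it is an integer combination of
classes $[Y]\LL^{-i}$ with $\dim Y-i\le n$. The ring $\Mhat$ is the
completion for this filtration.

\epoint{Zeta functions}\label{s:zeta}
Let $X$ be a projective variety of dimension $d$. The points of
$\Sym^nX=X^n/\mathfrak{S}_n$ are the effective zero-cycles of degree $n$.
Let $\Sym^n_{[s]}X$ consist of those whose support has exactly $s$ points.
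Kapranov's zeta function \cite{Kap} and its refinement from \cite{VW} are
\[
\ZZ_X(t)=\sum_{n\ge0}[\Sym^nX]\,t^n,\qquad
\ZZ_X^{[s]}(t)=\sum_{n\ge0}[\Sym^n_{[s]}X]\,t^n .
\]
They lie in the subring of $\cM[[t]]$ of series whose $n$th coefficient has
dimension $\le nd$ for all $n$. Substituting $t=\LL^{-(d+1)}$ gives the
$n$th term dimension $\le-n$, so it defines a homomorphism from this subring
to $\Mhat$. The images of our two series are written $\bzeta_X(d+1)$ and
$\bzeta_X^{[s]}(d+1)$. The first is a unit, because it differs from $1$ by
an element of dimension $\le-1$.

\bpoint{Hypersurfaces with $s$ singular points}
Suppose $X$ is smooth of pure dimension $d>0$. For a section $f$ of a line
bundle, let $\Sing f$ be the set of points $x$ at which $f$ vanishes modulo
$\mathfrak{m}_x^2$. If $f$ defines a divisor, this is the singular locus of
the divisor. Otherwise $f$ vanishes on a component of $X$, and $\Sing f$ is
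infinite.

\tpoint{Theorem (Vakil and Wood)}\label{t:main}
{\em Suppose $X$ is smooth and projective over $\K$, of pure dimension
$d>0$, and $\cL$ is an ample line bundle on $X$. For $s\ge0$, write
$H^0(X,\cL^{\otimes j})^s$ for the set of sections $f$ with $|\Sing f|=s$.
This set is constructible, and in $\Mhat$,}
\begin{equation}\label{e:main}
\lim_{j\to\infty}
\frac{[H^0(X,\cL^{\otimes j})^s]}{[H^0(X,\cL^{\otimes j})]}
=\frac{\bzeta_X^{[s]}(d+1)}{\bzeta_X(d+1)} .
\end{equation}

In particular the smooth divisors have density $1/\bzeta_X(d+1)$, in
parallel with Poonen's Bertini theorem over finite fields \cite{Poonen}.

\epoint{Remarks}\label{r:rate}

(i) The proof is effective. Choose $e\ge1$ so that $\cL^{\otimes i}$ is very
ample for all $i\ge e$ \cite[Ex.~II.7.5(e)]{Har}. If $N>s$ and
$j\ge(2N-1)e$, the $j$th ratio in \eqref{e:main} differs from its limit by
an element of dimension $\le-N$. A linear rate of this kind appears in
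\cite{BH}, and Banerjee \cite{Ban} has sharper estimates for $s=0$.

(ii) Beyond the definitions above, we use only standard facts about
constructible sets and vector bundles. No result of the papers discussed
next is assumed.

\bpoint{Earlier proofs, and what is new}\label{s:earlier}
Vakil and Wood show by inclusion--exclusion that the limit is
$\Phi(\LL^{-(d+1)})$; our $\Phi$ is their series $\ZZ^{-1}_{X,*^s}$. They
then identify $\Phi$. For $s=0$ they construct a sign-reversing involution
on pairs of generalized partitions \cite[Prop.~3.7]{VW}. For general $s$
they add a recursion, based on a product rule and a binomial identity
\cite[Prop.~3.11, Lem.~3.15]{VW}. They also need the linear independence of
classes of configuration spaces, which is proved by constructing curves over
finite fields \cite[Lem.~3.17, 3.18]{VW}. Proposition~\ref{p:cycles}
replaces all of these steps, and treats every $s$ at once.

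Bilu and Howe \cite{BH} gave a second proof, close in spirit to Gunther's
proof of the finite field analogue \cite{Gun}. They deduce the theorem from a
much more general Bertini theorem with Taylor conditions over a base. That
route uses relative Grothendieck rings and the theory of motivic Euler
products, and ours needs neither.

We claim no novelty for the sieve. It was introduced in \cite{VW} and
formulated for general morphisms in \cite[\S7]{BH}. Das and Howe \cite{DH}
recast it as an alternating sum over chains in a partially ordered scheme,
which is the motivic form of Hall's formula for the M\"obius function
\cite{Hall}. They also explain the inversion formula for $\ZZ_X(t)$ by
M\"obius inversion on effective zero-cycles; this is the closest precedent
we know for the case $s=0$ of Proposition~\ref{p:cycles}. The step that we
have not found elsewhere is to apply the sieve for ``exactly $s$ points'' to
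$\Sym^nX$ itself, with each cycle playing the part of a section and its
support playing the part of the singular locus.

\section{Chains of configurations}\label{s:chains}

From now on $X$, $\cL$ and $s$ are as in Theorem~\ref{t:main}. Let
$\Conf^kX=(X^k\setminus\Delta)/\mathfrak{S}_k$, where $\Delta$ is the big
diagonal. This is the open subvariety of $\Sym^kX$ whose points are the
$k$-element subsets of $X$.

\epoint{Chains}
Let $C_{m,k}$ be the variety of chains $S_\bullet$ of finite subsets of $X$,
\[
S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m,
\qquad |S_0|=s,\quad |S_m|=k .
\]
Precisely, we record a chain by $S_0$ and the differences
$S_i\setminus S_{i-1}$. Thus $C_{m,k}$ is the disjoint union, over all ways
to write $k=s+k_1+\dots+k_m$ with $k_i\ge1$, of the open subvariety of
\[
\Sym^sX\times\Sym^{k_1}X\times\dots\times\Sym^{k_m}X
\]
where all $k$ points are distinct. It has dimension $\le kd$, and is empty
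unless $s+m\le k$. The map $S_\bullet\mapsto S_m$ is a morphism to
$\Conf^kX$ (addition of cycles). Forgetting the last set of a chain is also
a morphism (a projection). Define
\[
\varphi_k=\sum_{m\ge0}(-1)^m[C_{m,k}],\qquad
\Phi(t)=\sum_{k\ge0}\varphi_k\,t^k .
\]
The series $\Phi$ belongs to the subring of \S\ref{s:zeta}.

\epoint{Families of subsets}
Let $Y$ be a constructible subset of a variety, and let
$\Sigma\subset Y\times X$ be constructible, with fibers
$\Sigma_y\subset X$. Put
\[
Y^s=\{y\in Y:|\Sigma_y|=s\},\qquad
Y_{m,k}=\{(y,S_\bullet)\in Y\times C_{m,k}:S_m\subset\Sigma_y\}.
\]
(The superscript in $Y^s$ is not a power.) These sets are constructible by
Chevalley's theorem. Indeed, consider the constructible set of tuples
$(y,x_1,\dots,x_k)$ in which the $x_i$ are distinct points of $\Sigma_y$.
Its image in $Y$ is $\{y:|\Sigma_y|\ge k\}$, and $Y_{m,k}$ is the union of
its images under the finitely many ways of grouping the $x_i$ into a chain.

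\tpoint{Lemma (the sieve)}\label{l:sieve}
{\em If $|\Sigma_y|<N$ for all $y\in Y$, then}
\[
[Y^s]=\sum_{k<N}\sum_{m\ge0}(-1)^m[Y_{m,k}] .
\]

\noindent{\em Proof.}
Let $P_m=\coprod_{k<N}Y_{m,k}$. Let $E_m\subset P_m$ be the subset where
$S_m=\Sigma_y$; it is cut out of $Y_{m,k}$ by the constructible condition
$|\Sigma_y|=k$. A chain ending at a proper subset of $\Sigma_y$ has exactly
one extension by one step that ends at $\Sigma_y$. So forgetting the last
set maps $E_{m+1}$ bijectively onto $P_m\setminus E_m$, and \eqref{e:bij}
gives
\[
[P_m]=[E_m]+[E_{m+1}] .
\]
Since $E_m$ is empty for $m\ge N$, the alternating sum of the $[P_m]$
telescopes to $[E_0]$. Finally, $E_0$ projects bijectively onto $Y^s$. \qed

\section{Sieving zero-cycles}\label{s:points}

\tpoint{Proposition}\label{p:cycles}
{\em In $\cM[[t]]$, we have $\ZZ_X^{[s]}(t)=\Phi(t)\,\ZZ_X(t)$.}

\smallskip\noindent{\em Proof.}
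Take $Y=\Sym^nX$, and let $\Sigma_D$ be the support of the cycle $D$. (The
set $\Sigma$ is constructible, being the image of $(D',x)\mapsto(D'+x,x)$.)
Then $Y^s=\Sym^n_{[s]}X$ and $|\Sigma_D|\le n$. The support of $D$ contains
a set $S$ if and only if $D-S$ is effective. So for $k\le n$ the morphism
\[
C_{m,k}\times\Sym^{n-k}X\longrightarrow Y\times C_{m,k},\qquad
(S_\bullet,D')\longmapsto(S_m+D',\,S_\bullet)
\]
is a bijection onto $Y_{m,k}$. By \eqref{e:bij} and Lemma~\ref{l:sieve} with
$N=n+1$,
\[
[\Sym^n_{[s]}X]=\sum_{k\le n}\varphi_k\,[\Sym^{n-k}X] .
\]
This is the coefficient of $t^n$ in the asserted identity. \qed

\epoint{Example}
For $s=1$ we have $\varphi_0=0$, $\varphi_1=[X]$ and
$\varphi_2=[X]-[X]^2$. The coefficient of $t^2$ in $\Phi(t)\ZZ_X(t)$ is
therefore $[X]^2+\varphi_2=[X]$, the class of the cycles $2x$.

\section{Sieving hypersurfaces}\label{s:hyper}

Fix $N>s$, and take $j\ge(2N-1)e$, with $e$ as in Remark~\ref{r:rate}(i).
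Write $V=H^0(X,\cL^{\otimes j})$, an affine space of dimension $r$. Let $J$
be the bundle of $1$-jets (first-order principal parts) of
$\cL^{\otimes j}$. Its fiber at $x$ is
$\cL^{\otimes j}\otimes\cO_x/\mathfrak{m}_x^2$, and its rank is $d+1$
because $X$ is smooth. The kernel of the jet map $V\times X\to J$ is a
closed set $\Sigma\subset V\times X$ with $\Sigma_f=\Sing f$. In the
notation of \S\ref{s:chains}, $V^s$ is the set in Theorem~\ref{t:main},
which is therefore constructible.

\tpoint{Lemma}\label{l:bundle}
{\em For $k\le N$, the set $V_{m,k}$ is a vector bundle of rank $r-k(d+1)$
over $C_{m,k}$. Consequently}
\[
[V_{m,k}]=[C_{m,k}]\,\LL^{r-k(d+1)}\qquad\text{\em and}\qquad
\dim V_{m,k}\le r-k .
\]

\noindent{\em Proof.}
The case $k=0$ is trivial. We first check that sections over
$\overline{\K}$ can have arbitrary $1$-jets at $k$ distinct points
$x_1,\dots,x_k$. Fix $i$. For each $l\ne i$, choose a section $g_l$ of
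$\cL^{\otimes e}$ that vanishes at $x_l$ but not at $x_i$. As
$j-2e(k-1)\ge e$, the bundle $\cL^{\otimes(j-2e(k-1))}$ is very ample, so it
has a section $h$ with any prescribed $1$-jet at $x_i$. Then
$h\prod_{l\ne i}g_l^2$ has an arbitrary $1$-jet at $x_i$, and zero $1$-jet
at each other $x_l$. Now sum over $i$.

Hence the map of vector bundles
$V\otimes\cO\to\bigoplus_{i=1}^k\mathrm{pr}_i^*J$ on $X^k\setminus\Delta$ is
surjective. Its kernel is a subbundle of rank $r-k(d+1)$, and so defines a
morphism to a Grassmannian of subspaces of $V$. This morphism is
$\mathfrak{S}_k$-invariant, so it factors through $\Conf^kX$. The pullback
of the tautological subbundle along $C_{m,k}\to\Conf^kX$ is $V_{m,k}$. The
two consequences follow from Zariski local triviality and
$\dim C_{m,k}\le kd$. \qed

\bpoint{Proof of Theorem~\ref{t:main}}
The sieve applies to the constructible set
\[
U=\{f\in V:|\Sing f|<N\},
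\]
and $U^s=V^s$ because $s<N$.

We claim that $V_{m,k}\setminus U_{m,k}$ has dimension $\le r-N$ for $k<N$.
If $(f,S_\bullet)$ lies in this set, then $\Sing f$ has at least $N$ points
(perhaps infinitely many). So we can extend the chain by an $N$-element set
$S_{m+1}$ with $S_m\subsetneq S_{m+1}\subset\Sing f$. Thus
$V_{m,k}\setminus U_{m,k}$ lies in the image of $V_{m+1,N}$ under forgetting
the last set, and $\dim V_{m+1,N}\le r-N$ by Lemma~\ref{l:bundle}. This
proves the claim.

Therefore, modulo elements of dimension $\le-N$,
\begin{align*}
\frac{[V^s]}{\LL^r}
&=\sum_{k<N}\sum_{m\ge0}(-1)^m\frac{[U_{m,k}]}{\LL^r}
   &&\text{(Lemma~\ref{l:sieve})}\\
&\equiv\sum_{k<N}\sum_{m\ge0}(-1)^m\frac{[V_{m,k}]}{\LL^r}
   &&\text{(the claim)}\\
&=\sum_{k<N}\varphi_k\,\LL^{-k(d+1)}
   &&\text{(Lemma~\ref{l:bundle})}\\
&\equiv\Phi\bigl(\LL^{-(d+1)}\bigr)
   &&\text{($\varphi_k$ has dimension $\le kd$)}\\
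&=\frac{\bzeta_X^{[s]}(d+1)}{\bzeta_X(d+1)}
   &&\text{(Proposition~\ref{p:cycles} and \S\ref{s:zeta}).}
\end{align*}
This holds for every $N>s$ and all $j\ge(2N-1)e$, which proves
Theorem~\ref{t:main} and Remark~\ref{r:rate}(i). \qed

\medskip
We close with two remarks, on which nothing above depends.

\epoint{Remark: cycles with $s$ multiple points}
Vakil and Wood observe that the ratio in \eqref{e:main} reappears, at a
different argument, for the set $\Sym^n_sX$ of cycles with exactly $s$
multiple points. A third use of the sieve explains this. In the proof of
Proposition~\ref{p:cycles}, let $\Sigma_D$ be the set of multiple points of
$D$, and replace $S_m+D'$ by $2S_m+D'$. We obtain
\[
\sum_{n\ge0}[\Sym^n_sX]\,t^n=\Phi(t^2)\,\ZZ_X(t)
=\frac{\ZZ_X^{[s]}(t^2)}{\ZZ_X(t^2)}\,\ZZ_X(t),
\]
which is the formula of \cite[Thm.~5.10]{VW}.

\epoint{Remark: the radicial relations}\label{r:char2}
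Assuming a weak form of resolution of singularities, $\cM$ is a proper
quotient of $K_0(\Var_\K)$ in positive characteristic \cite{ASS}. The
correction made in \cite{VWerr} concerns the statement of
Theorem~\ref{t:main} and not only its proof, as the following example shows.

Let $\K$ be algebraically closed of characteristic $2$, let $X$ be a
connected curve, and let $F\colon X\to X'$ be the relative Frobenius
morphism, whose fibers are the divisors $2x$. For $j\gg0$ the kernel of
$V\otimes\cO_{X'}\to F_*\cL^{\otimes j}$ is a vector bundle $B$ of rank
$r-2$. The projection $B\to V$ is proper, with image $V\setminus V^0$. A
general $f$ in this image has just one multiple zero, of order exactly $2$.
Write $f=g(u^2)+u\,h(u^2)$ in a local parameter $u$ there. Then $g$ has a
simple zero, so the fiber $\{g=h=0\}$ of $B$ over $f$ is one reduced point.
Hence $B$ is birational to $V\setminus V^0$. Without using any radicial
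relation, we get
\[
[V^0]\,\LL^{-r}\equiv1-[X']\,\LL^{-2},\qquad\text{while}\qquad
1/\bzeta_X(2)\equiv1-[X]\,\LL^{-2},
\]
modulo dimension $\le-2$. So \eqref{e:main} for the unmodified ring would
force $[X]\equiv[X']$ modulo dimension $\le0$, although these curves are in
general not birational.

\end{document}
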